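\documentclass{article}
\usepackage{amssymb,mathtools,amsthm,microtype}
\usepackage[top=2cm,bottom=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Pc}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\xinit}{x_{\mathrm{init}}}
\newcommand{\Ient}{I_{\mathrm{ent}}}
\newcommand{\IDV}{I_{\mathrm{DV}}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\newtheorem{hyp}{Assumption}
\renewcommand{\thehyp}{(\Alph{hyp})}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
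\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the weak large deviation principle\\
for non-irreducible Markov chains on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daures recently proved a weak large deviation principle for the empirical measures of
Markov chains on $\R^d$ that need not be irreducible. We give a short proof of this
theorem, based on relative entropy and the law of large numbers. The proof also shows
that the rate function equals the Donsker--Varadhan entropy on admissible measures, as
Daures expected. For bounded lower semicontinuous densities, no other assumption is
needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Markov chain $(X_n)_{n\geq1}$ on $\R^d$ with kernel $p$ and initial law
$\beta$. We are interested in the large deviations of its empirical measures
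\[
L_n=\frac1n\sum_{i=1}^n\delta_{X_i}
\]
in the space $\Pc(\R^d)$ of probability measures, which always carries the weak topology.

\begin{defi}
A lower semicontinuous function $I:\Pc(\R^d)\to[0,\infty]$ is the rate function of a
\emph{weak large deviation principle} (weak LDP) for $(L_n)$ if, for $O$ open and $F$
compact,
\[
\liminf_{n\to\infty}\frac1n\log\Pb(L_n\in O)\geq-\inf_OI,
\qquad
\limsup_{n\to\infty}\frac1n\log\Pb(L_n\in F)\leq-\inf_FI.
\]
\end{defi}

The classical theory, which starts with Donsker and Varadhan \cite{DV}, obtains the lower
bound from some form of irreducibility; see \cite{jain,DZ,deacosta}. On countable spaces
this hypothesis can be dropped. The rate function is then the Donsker--Varadhan entropy
on a set of \emph{admissible} measures, and is infinite elsewhere
\cite{jiangwu,rassoul,daures25}.

The weak LDP for non-irreducible chains on $\R^d$ is due to Daures
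\cite[Theorem~1.6]{daures26}, whose proof is the only one we know of. It is a subadditive
argument. Trajectories are sliced according to the communicating classes that they visit,
and the slices are reordered and stitched together. The effect of each operation on
probabilities and on empirical measures has to be estimated. Since the resulting rate
function is not explicit, a second construction of the same kind is needed to show that
it is affine across classes. Its identification is left open in \cite{daures26}.

Here we write down the rate function first, as an infimum of relative entropies over
stationary Markov chains. What makes the proof short is that \emph{a stationary chain of
finite relative entropy never changes class}, so there is nothing to slice. For the lower
bound, we draw independent blocks of a fixed length $m$ from such a chain. By
exchangeability, putting their classes in the right order costs a constant factor per
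block, and so does joining them. Both costs vanish on the exponential scale as
$m\to\infty$. For the upper bound, we condition on $L_n$ being close to a given measure
and extract a stationary limit. The convexity and affinity properties are then read off
the formula. We use no result of \cite{daures26}, no large deviation theorem for
irreducible chains, and no ergodic theorem.

Most of the tools are classical. The entropy formula, the exponential martingale and the
change of measure to a stationary chain come from \cite{DV}. Our upper bound follows the
weak convergence method of Dupuis and Ellis \cite[Chapter~8]{DE}, with a conditioning in
the manner of Csisz\'ar \cite{csiszar}. Uniform integrability takes the place of the
Feller property, an idea related to the work of Wu \cite{wu}. Joining blocks across
bounded gaps is familiar from the irreducible case \cite{stroock,DZ}, and replacing a
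stationary process by independent blocks is a standard device of ergodic theory. The
setting, the assumptions and the idea of arranging pieces of trajectories by class are
taken from \cite{daures25,daures26}.

The remainder of this section contains the notation, the assumptions and the statements.
The whole proof of the main theorem is in Section~\ref{sec:RL}. The appendix collects
three complements, none of which is used in that proof.

\subsection{Notation}

\subsubsection{Kernels and densities}

We adjoin an isolated point $\xinit$ to $\R^d$, and put $X_0=\xinit$ and
$p(\xinit,\cdot)=\beta$. As in \cite{daures26}, it is assumed throughout that
$p(x,\dd y)=\rho(x,y)\,\dd y$ for a Borel function
$\rho:(\R^d\cup\{\xinit\})\times\R^d\to[0,\infty)$. Let
\[
\rho^1=\rho,\qquad
\rho^{k+1}(x,y)=\int\rho^k(x,z)\rho(z,y)\,\dd z,\qquad
\sigma_t=\rho^1+\dots+\rho^t.
\]
We write $\mu(f)=\int f\,\dd\mu$ and $(\mu\otimes p)(\dd x,\dd y)=\mu(\dd x)p(x,\dd y)$.

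\subsubsection{Communicating classes}

Write $x\to y$ if $\rho^k(x,y)>0$ for some $k\geq1$. The \emph{classes}
$(C_j)_{j\in\Jc}$ are the maximal nonempty subsets of $\R^d$ in which $x\to y$ for all
$x,y$. Their union is $C$. We write $j\leadsto j'$ if the chain reaches $C_{j'}$ with
positive probability from every point of $C_j$, and $\beta\leadsto j'$ if it does so from
$\xinit$.

A subset of $\Jc$ is called \emph{admissible} if it is totally ordered by $\leadsto$ and
$\beta\leadsto j$ for each of its elements $j$. A compact set $K\subseteq C$ is
\emph{admissible} if $\{j: K\cap C_j\neq\emptyset\}$ is. For $\mu\in\Pc(\R^d)$, let
\[
\Jc_\mu=\{j:\mu(C_j)>0\},\qquad C_\mu=\bigcup_{j\in\Jc_\mu}C_j.
\]

\subsubsection{Relative entropy}

For probability measures $\alpha,\gamma$ on a Polish space, let
$H(\alpha|\gamma)=\alpha(\log\frac{\dd\alpha}{\dd\gamma})$ if $\alpha\ll\gamma$, and
$H(\alpha|\gamma)=\infty$ otherwise. We recall from \cite[Lemma~1.4.3]{DE} that $H$ is
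jointly convex and jointly lower semicontinuous, that $H(\cdot|\gamma)$ has compact
sublevel sets, and that
\begin{equation}\label{eq:var}
H(\alpha|\gamma)=\sup\big\{\alpha(\varphi)-\log\gamma(e^\varphi):
\varphi\text{ bounded and Borel}\big\}.
\end{equation}
If $H(\alpha|\gamma)<\infty$ and $\alpha(S)>0$, then $\gamma(S)>0$, and the choice
$\varphi=-\one_S\log\gamma(S)$ gives
\begin{equation}\label{eq:ent}
\alpha(S)\log\frac1{\gamma(S)}\leq H(\alpha|\gamma)+\log2.
\end{equation}

\subsection{Assumptions}

These are the four assumptions of \cite{daures26}, in their original order.

\begin{hyp}\label{A}
The set $\{\rho>0\}$ is open.
\end{hyp}

\begin{hyp}\label{B}
Every admissible compact set $K$ admits a constant $c$ and an integer $\tau$ such that
\[
\rho^k(x',y)\leq c\,\sigma_\tau(x,y)
\qquad\text{for all $k\geq1$ and all $x,x',y\in K$ with $x\to y$.}
\]
\end{hyp}

\begin{hyp}\label{C}
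$\leb(\partial C)=0$.
\end{hyp}

\begin{hyp}\label{D}
Every $\mu\in\Pc(\R^d)$ with $\mu(C)<1$ has a neighborhood $V$ for which
$\frac1n\log\Pb(L_n\in V)\to-\infty$.
\end{hyp}

Assumption~\ref{C} is listed for comparison only and will not be used.
Assumption~\ref{A} makes the classes behave as they do on a countable space.

\begin{lem}\label{lem:classes}
Assume~\ref{A}.
\begin{enumerate}
\item The relation $\to$ is transitive, and $\{(x,y):x\to y\}$ is open.
\item The classes are open and disjoint, and $C=\{x:x\to x\}$. In particular, $\Jc$ is
countable and a compact subset of $C$ meets finitely many classes.
\item For $x\in C_j$ and $y\in C_{j'}$, we have
$j\leadsto j'\Leftrightarrow x\to y$ and $\beta\leadsto j'\Leftrightarrow\xinit\to y$.
\item Almost surely, $X_i\to X_l$ for all $0\leq i<l$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\geq2$, the number $\rho^k(x,y)$ is the integral of
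$\rho(x,z_1)\cdots\rho(z_{k-1},y)$, and the set of $z$ where this product is positive is
open. Hence $x\to y$ exactly when some finite path from $x$ to $y$ has $\rho>0$ at every
step. Such paths can be concatenated, and their endpoints can be moved slightly. This
proves~1. It follows that the class of a point $x$ with $x\to x$ is the open set
$\{y:x\to y\to x\}$, which gives~2. The open set $\{y\in C_{j'}:x\to y\}$ is either empty
or all of $C_{j'}$, and it has positive Lebesgue measure exactly when $C_{j'}$ can be
reached from $x$. This gives~3. Finally, 4 holds because $\rho(X_i,X_{i+1})>0$ almost
surely.
\end{proof}

In \cite{daures26}, the inequality in~\ref{B} has a single term $\rho^{\tau(x,y)}(x,y)$
of the sum $\sigma_\tau(x,y)$ on its right-hand side. It is required there only when
$x'\to y$, but otherwise the left-hand side is zero. That version therefore implies ours.

\subsection{Main results}

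\begin{defi}[\cite{daures26}]
The set $\Ac$ of \emph{admissible measures} consists of the $\mu\in\Pc(\R^d)$ such that
$\mu\ll\leb$, $\supp\mu\subseteq\overline C$, and $\Jc_\mu$ is admissible.
\end{defi}

Let $\Pi(\mu)$ be the set of probability measures on $\R^d\times\R^d$ with both marginals
equal to $\mu$, and let
\begin{equation}\label{eq:I}
\Ient(\mu)=\inf_{\pi\in\Pi(\mu)}H(\pi|\mu\otimes p),
\qquad
I(\mu)=\begin{cases}\Ient(\mu)&\text{if }\mu\in\Ac,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

\begin{theo}\label{thm:main}
Under \ref{A}, \ref{B} and \ref{D}, the weak LDP holds for $(L_n)$ with the rate function
$I$ of~\eqref{eq:I}. In particular, the rate function is infinite outside $\Ac$.
Moreover, if $\lambda\in[0,1]$ and if $\mu_1$, $\mu_2$ and
$\lambda\mu_1+(1-\lambda)\mu_2$ all lie in $\Ac$, then
\[
I(\lambda\mu_1+(1-\lambda)\mu_2)\leq\lambda I(\mu_1)+(1-\lambda)I(\mu_2),
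\]
with equality whenever $\Jc_{\mu_1}\cap\Jc_{\mu_2}=\emptyset$.
\end{theo}

This contains every assertion of \cite[Theorem~1.6]{daures26}. By a classical duality,
recalled in Appendix~\ref{app:DV}, $\Ient$ is the Donsker--Varadhan entropy. The theorem
thus also confirms the identification proposed in \cite[Section~1.3]{daures26}.

A small change in the proof, given in Appendix~\ref{app:bounded}, removes both \ref{C} and
\ref{D} from \cite[Theorem~1.7]{daures26}.

\begin{theo}\label{thm:bounded}
The conclusions of Theorem~\ref{thm:main} hold whenever $\rho$ is bounded and lower
semicontinuous.
\end{theo}

\section{The Ruelle--Lanford function}\label{sec:RL}

Assumption~\ref{A} is in force throughout this section. For an open set
$V\subseteq\Pc(\R^d)$, let $\underline s(V)$ and $\overline s(V)$ be the lower and upper
limits of $\frac1n\log\Pb(L_n\in V)$. Taking infima over the open neighborhoods of $\mu$,
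set
\[
\underline s(\mu)=\inf_{V\ni\mu}\underline s(V),\qquad
\overline s(\mu)=\inf_{V\ni\mu}\overline s(V).
\]
If $\underline s(\mu)=\overline s(\mu)$ for every $\mu$, then $-\overline s$ is called the
\emph{Ruelle--Lanford function}. By an elementary covering argument, it is then the rate
function of a weak LDP \cite[Theorem~4.1.11]{DZ}. Theorem~\ref{thm:main} therefore reduces
to the next three propositions.

\begin{prop}\label{prop:convex}
The function $\Ient$ is convex. It is affine on the segment $[\mu_1,\mu_2]$ if
$\Jc_{\mu_1}\cap\Jc_{\mu_2}=\emptyset$.
\end{prop}

\begin{prop}\label{prop:upper}
Assume \ref{B} and \ref{D}. If $\overline s(\mu)>-\infty$, then $\mu\in\Ac$ and
$\overline s(\mu)\leq-\Ient(\mu)$.
\end{prop}

\begin{prop}\label{prop:lower}
Assume \ref{B}. If $\mu\in\Ac$, then $\underline s(\mu)\geq-\Ient(\mu)$.
\end{prop}

\subsection{Stationary chains stay in one class}

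The following lemma is a form of Poincar\'e recurrence.

\begin{lem}\label{lem:stat}
Let $\pi\in\Pi(\mu)$ satisfy $\pi\ll\mu\otimes p$. Then $\mu\ll\leb$, $\mu(C)=1$, and
$\pi$-almost every pair $(x,y)$ has both its points in the same class.
\end{lem}

\begin{proof}
Comparing second marginals gives $\mu\ll\leb$. Moreover, $\rho(x,y)>0$ and hence $x\to y$
for $\pi$-almost every $(x,y)$.

For a closed ball $U$ with rational center and radius, let
$O_U=\{z: w\to z\text{ for all }w\in U\}$. This set is open because $U$ is compact. By
transitivity, $\one_{O_U}(x)\leq\one_{O_U}(y)$ almost surely. Both sides have mean
$\mu(O_U)$, so almost surely they are equal for all $U$. If $w\in\R^d$ and $w\to y$, then
$y\in O_U$ for some $U\ni w$. Thus, for almost every $(x,y)$,
\[
w\to y\ \Longrightarrow\ w\to x\qquad\text{for all }w\in\R^d.
\]
Taking $w=x$ shows that $x\in C$, so $\mu(C)=1$. Then also $y\in C$ almost surely, and
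taking $w=y$ gives $y\to x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Convexity follows from the joint convexity of $H$. Now let
$\mu=\lambda_1\mu_1+\lambda_2\mu_2$, with $\lambda_1,\lambda_2>0$ and
$\Jc_{\mu_1}\cap\Jc_{\mu_2}=\emptyset$. Consider any $\pi\in\Pi(\mu)$ with
$H(\pi|\mu\otimes p)<\infty$, and let $g=\dd\pi/\dd(\mu\otimes p)$. By
Lemma~\ref{lem:stat}, the restriction of $\mu$ to $C_{\mu_i}$ is $\lambda_i\mu_i$, and
$\pi$ is carried by $(C_{\mu_1}\times C_{\mu_1})\cup(C_{\mu_2}\times C_{\mu_2})$. Hence
$\pi_i=\pi(\,\cdot\,|\,C_{\mu_i}\times\R^d)$ belongs to $\Pi(\mu_i)$, and has density $g$
with respect to $\mu_i\otimes p$. Therefore
\[
H(\pi|\mu\otimes p)=\lambda_1\pi_1(\log g)+\lambda_2\pi_2(\log g)
\geq\lambda_1\Ient(\mu_1)+\lambda_2\Ient(\mu_2).
\]
Taking the infimum over $\pi$ gives the reverse of the convexity inequality.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

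\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $h=-\overline s(\mu)<\infty$.

\step{Step 1: the classes charged by $\mu$.}
For $j,j'\in\Jc_\mu$, the measures that charge both $C_j$ and $C_{j'}$ form a neighborhood
of $\mu$. So the chain visits both classes with positive probability. By
Lemma~\ref{lem:classes}, $j$ and $j'$ are comparable and $\beta\leadsto j$. Thus $\Jc_\mu$
is admissible. By~\ref{D}, we also have $\mu(C_\mu)=\mu(C)=1$.

\step{Step 2: conditioning.}
Let $V_k$ be the open ball of radius $1/k$ around $\mu$, for any metric inducing the weak
topology. Choose $n_k\geq k$ such that the event $\Omega_k=\{L_{n_k}\in V_k\}$ has
probability at least $e^{-n_k(h+1/k)}$, and set
\[
\pi_k=\frac1{n_k}\sum_{i=1}^{n_k}\Pb\big((X_i,X_{i+1})\in\cdot\ \big|\ \Omega_k\big).
\]
Its first marginal $\mu_k=\E[L_{n_k}|\Omega_k]$ converges to $\mu$. So does its second
marginal $\mu_k'$, which differs from $\mu_k$ by at most $1/n_k$ on every set. Hence
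$(\pi_k)$ is tight, and along a subsequence it converges to some $\pi\in\Pi(\mu)$.

Given a bounded Borel function $\varphi$ on $\R^d\times\R^d$, let
$\psi(x)=\log\int e^{\varphi(x,y)}p(x,\dd y)$. The Markov property, followed by Jensen's
inequality for $\Pb(\cdot|\Omega_k)$, yields
\[
1=\E\exp\sum_{i=1}^{n_k}\big(\varphi(X_i,X_{i+1})-\psi(X_i)\big)
\geq\Pb(\Omega_k)\,e^{n_k(\pi_k(\varphi)-\mu_k(\psi))}.
\]
By Jensen's inequality again, $\mu_k(\psi)\leq\log(\mu_k\otimes p)(e^\varphi)$. So
\eqref{eq:var} gives
\begin{equation}\label{eq:Hk}
H(\pi_k|\mu_k\otimes p)\leq h+1/k.
\end{equation}
Since $p$ need not be Feller, one more estimate is needed before we let $k\to\infty$.

\step{Step 3: uniform integrability.}
We claim that for every $\epsilon\in(0,1)$ there is $\eta>0$ such that, for Borel sets
$S$,
\begin{equation}\label{eq:UI}
\leb(S)<\eta\ \Longrightarrow\ \limsup_{k\to\infty}\mu_k(S)\leq3\epsilon.
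\end{equation}
Take a compact set $K\subseteq C_\mu$ whose interior has $\mu$-measure greater than
$1-\epsilon$. It is admissible. Pick $x_0\in K$ in the first class that $K$ meets, so that
$x_0\to y$ for all $y\in K$. By~\ref{B},
\[
(\mu_k\otimes p)\big(K\times(K\cap S)\big)\leq c\int_S\sigma_\tau(x_0,y)\,\dd y.
\]
The right-hand side does not depend on $k$. It tends to $0$ with $\leb(S)$, because
$\sigma_\tau(x_0,\cdot)$ is integrable. By \eqref{eq:ent} and \eqref{eq:Hk}, there is thus
$\eta>0$ such that $\pi_k(K\times(K\cap S))\leq\epsilon$ for all $k$ whenever
$\leb(S)<\eta$. For such $S$ we have $\mu_k'(S)\leq\epsilon+\mu_k(K^c)+\mu_k'(K^c)$, and
\eqref{eq:UI} follows from the portmanteau theorem.

\step{Step 4: passing to the limit.}
Let $f:\R^d\to[-1,1]$ be Borel. Lusin's theorem provides a continuous
$\tilde f:\R^d\to[-1,1]$ with $(\leb+\mu)(\{f\neq\tilde f\})<\min(\eta,\epsilon)$. Since
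$\mu_k(\tilde f)\to\mu(\tilde f)$, \eqref{eq:UI} gives
$\limsup_k|\mu_k(f)-\mu(f)|\leq8\epsilon$. Hence $\mu_k(f)\to\mu(f)$. Applying this to
$f(x)=\int\varphi(x,y)p(x,\dd y)$ with $|\varphi|\leq1$, we see that $\mu_k\otimes p$
converges weakly to $\mu\otimes p$. By \eqref{eq:Hk} and the lower semicontinuity of $H$,
\[
\Ient(\mu)\leq H(\pi|\mu\otimes p)\leq h.
\]
Lemma~\ref{lem:stat} now gives $\mu\ll\leb$ and $\supp\mu\subseteq\overline C$. As
$\Jc_\mu$ is admissible, $\mu\in\Ac$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may suppose that $\Ient(\mu)<\infty$. Let $\pi\in\Pi(\mu)$ be such that
$h=H(\pi|\mu\otimes p)$ is finite, and let $f=\dd\mu/\dd\leb$ and
$g=\dd\pi/\dd(\mu\otimes p)$, both chosen finite and Borel. Given a neighborhood of $\mu$,
there is a continuous map $F$ from $\R^d$ to a Euclidean space, with $|F|\leq1$ and
$\mu(F)=0$, such that the neighborhood contains
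\[
V=\{\nu:|\nu(F)|<3\epsilon\}
\]
for all small $\epsilon$. It therefore suffices to show that
$\underline s(V)\geq-h/(1-\epsilon)$ for each $\epsilon\in(0,\frac12)$.

\step{Step 1: a minorization.}
Every $y\in C_\mu$ satisfies $y\to y$ and $\xinit\to y$. So the Borel sets
\[
E_t=\big\{y\in C_\mu: f(y)\leq t\sigma_t(y,y)\text{ and }f(y)\leq t\sigma_t(\xinit,y)\big\}
\]
increase to $C_\mu$, which has full $\mu$-measure by Lemma~\ref{lem:stat}. Fix $t$ and a
compact set $K\subseteq E_t$ with $\mu(K)>1-\epsilon/2$. This set is admissible. Label the
classes that it meets $C_1,\dots,C_r$, in such a way that $1\leadsto\dots\leadsto r$. In
\ref{B} we may take $c\geq1$ and $\tau\geq t$. Using \ref{B} with $x'=y$, and setting
$a=1/(ct^2)$, we get
\begin{equation}\label{eq:minor}
\sigma_\tau(x,y)\geq af(y)
\qquad\text{for all $x\in K\cup\{\xinit\}$ and $y\in K$ with $x\to y$.}
\end{equation}

\step{Step 2: independent blocks.}
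Fix an integer $m\geq\tau/\epsilon$. On blocks $u=(u_1,\dots,u_m)\in(\R^d)^m$, define
\[
w(u)=\prod_{l=1}^{m-1}\rho(u_l,u_{l+1}),\quad
Z(u)=\prod_{l=1}^{m-1}g(u_l,u_{l+1}),\quad
R(\dd u)=f(u_1)w(u)\,\dd u,\quad Q=ZR.
\]
Thus $R$ is the law of the chain with kernel $p$ started from $\mu$, and $Q$ is the law of
the stationary Markov chain whose consecutive pairs have law $\pi$. In particular,
$H(Q|R)=(m-1)h$.

Let $G_j=\{u:u_1,u_m\in K\cap C_j\}$ and $G=G_1\cup\dots\cup G_r$. By
Lemma~\ref{lem:stat}, $Q$-almost every block lies within one class, so
$Q(G)\geq1-2\mu(K^c)>1-\epsilon$. Let $Q'=Q(\cdot|G)$. Since $-z\log z\leq1$ for $z\geq0$,
\[
H(Q'|R)=\frac1{Q(G)}\Big(\int_GZ\log Z\,\dd R-Q(G)\log Q(G)\Big)
\leq\frac{mh+2}{1-\epsilon}.
\]
The block average $\Phi(u)=\frac1m\sum_lF(u_l)$ satisfies $|\Phi|\leq1$ and $Q(\Phi)=0$.
Hence $|Q'(\Phi)|\leq Q(G^c)/Q(G)<2\epsilon$. By the weak law of large numbers, the sets
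\[
S_N=\Big\{(u^1,\dots,u^N)\in G^N:\Big|\frac1N\sum_{i=1}^N\Phi(u^i)\Big|<2\epsilon\Big\}
\]
satisfy $(Q')^{\otimes N}(S_N)\to1$. Applying \eqref{eq:ent} to $(Q')^{\otimes N}$ and
$R^{\otimes N}$, whose relative entropy is $NH(Q'|R)$, we obtain
\begin{equation}\label{eq:iid}
\liminf_{N\to\infty}\frac1N\log R^{\otimes N}(S_N)\geq-\frac{mh+2}{1-\epsilon}.
\end{equation}

\step{Step 3: sorting.}
Among the $r^N$ sets $S_N\cap(G_{j_1}\times\dots\times G_{j_N})$ there is one, call it
$S_N'$, such that
\begin{equation}\label{eq:sort}
R^{\otimes N}(S_N')\geq r^{-N}R^{\otimes N}(S_N).
\end{equation}
Both $S_N$ and $R^{\otimes N}$ are invariant under permutations of the blocks, so we may
choose it with $j_1\leq\dots\leq j_N$. With the convention $u^0_m=\xinit$, every element
of $S_N'$ then satisfies $u^{i-1}_m\to u^i_1$ for $1\leq i\leq N$.

\step{Step 4: finding the blocks in the trajectory.}
Given $n$, let $N=\lfloor n/(m+\tau)\rfloor$. For $k\in\{1,\dots,\tau\}^N$, form a list
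$U_k$ of $N$ blocks from $X_1,\dots,X_n$ as follows: skip $k_1-1$ terms, keep the next
$m$, skip $k_2-1$ terms, keep the next $m$, and so on. The proportion $1-Nm/n$ of terms
that are not kept tends to $\tau/(m+\tau)<\epsilon$. So, for large $n$ and every $k$, the
event $\{U_k\in S_N'\}$ is contained in $\{L_n\in V\}$. By the Markov property, $U_k$ has
density $\prod_i\rho^{k_i}(u^{i-1}_m,u^i_1)w(u^i)$. Summing over $k$ and using
\eqref{eq:minor}, we find
\[
\tau^N\,\Pb(L_n\in V)\geq\sum_k\Pb(U_k\in S_N')
=\int_{S_N'}\prod_{i=1}^N\sigma_\tau(u^{i-1}_m,u^i_1)\,w(u^i)\,\dd u^i
\geq a^NR^{\otimes N}(S_N').
\]
Together with \eqref{eq:iid} and \eqref{eq:sort}, this gives
\[
\underline s(V)\geq\frac1{m+\tau}\Big(\log\frac a{r\tau}-\frac{mh+2}{1-\epsilon}\Big).
\]
The constants $a$, $r$ and $\tau$ were fixed before $m$. Letting $m\to\infty$ yields
$\underline s(V)\geq-h/(1-\epsilon)$.
\end{proof}

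This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{The Donsker--Varadhan entropy}\label{app:DV}

For a bounded Borel function $\varphi$ on $\R^d$, let
$pe^\varphi(x)=\int e^{\varphi(y)}p(x,\dd y)$ and $\Lambda(\varphi)=\mu(\log pe^\varphi)$.
The Donsker--Varadhan entropy is
$\IDV(\mu)=\sup_\varphi(\mu(\varphi)-\Lambda(\varphi))$. The identity $\IDV=\Ient$ goes
back to \cite{DV}. We recall a proof, to make clear that no continuity of $p$ is involved.

Let $\Psi(\nu)$ be the infimum of $H(\pi|\mu\otimes p)$ over the probability measures
$\pi$ with first marginal $\mu$ and second marginal $\nu$, so that
$\Psi(\mu)=\Ient(\mu)$. Let $\pi_\varphi$ have density $e^{\varphi(y)}/pe^\varphi(x)$ with
respect to $\mu\otimes p$. Its first marginal is $\mu$, and every $\pi$ as above satisfies
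\[
H(\pi|\mu\otimes p)=H(\pi|\pi_\varphi)+\nu(\varphi)-\Lambda(\varphi).
\]
Hence $\Lambda(\varphi)=\sup_\nu(\nu(\varphi)-\Psi(\nu))$, and taking $\nu=\mu$ gives
$\IDV(\mu)\leq\Psi(\mu)$. The function $\Psi$ is convex, and it inherits compact sublevel
sets from $H(\cdot|\mu\otimes p)$. Extended by $\infty$ to all finite signed measures, it
is therefore convex and weakly lower semicontinuous, so it equals its biconjugate
\cite[Lemma~4.5.8]{DZ}. In other words, $\Psi(\mu)$ is the supremum of
$\mu(\varphi)-\Lambda(\varphi)$ over bounded continuous $\varphi$. This is at most
$\IDV(\mu)$.

\subsection{Bounded densities}\label{app:bounded}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\rho\leq M$ be lower semicontinuous. Then \ref{A} holds and $\rho^k\leq M$ for all
$k$. By Fatou's lemma, each $\sigma_\tau$ is lower semicontinuous. If $K\subseteq C$ is
compact, then $\{(x,y)\in K^2:x\to y\}$ is a finite union of compact sets
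$(K\cap C_j)\times(K\cap C_{j'})$. It is covered by the increasing open sets
$\{\sigma_\tau>1/\tau\}$, hence by one of them. So \ref{B} holds with $c=M\tau$.

Assumption~\ref{D} served only to choose the set $K$ in Step~3 of
Section~\ref{sec:upper}. Here $(\mu_k\otimes p)(\R^d\times S)\leq M\leb(S)$, so that step
goes through with $\R^d$ in place of $K$. The rest of the proof is unchanged.
\end{proof}

\subsection{An example}

Step~3 of Section~\ref{sec:upper} cannot be replaced by a general upper bound: in the weak
topology, the inequality $\overline s\leq-\IDV$ can fail without~\ref{B}. Let $d=1$, let
$\gamma$ be the standard Gaussian density, and set
\[
\rho(\xinit,\cdot)=\rho(0,\cdot)=\gamma,\qquad
\rho(x,y)=\frac{\gamma(y)}2+\frac{\one_{\{|y|<|x|/2\}}}{2|x|}
\quad\text{for }x\in\R\setminus\{0\}.
\]
Since $\rho>0$ everywhere, $C=\R$, and \ref{A}, \ref{C} and \ref{D} hold. With probability
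at least $2^{-n}\beta([-1,1])$, we have $|X_i|\leq2^{1-i}$ for all $1\leq i\leq n$. Thus
$\underline s(\delta_0)\geq-\log2$, whereas $\IDV(\delta_0)=\infty$.

In particular, \cite[Proposition~2.6]{daures26}, which assigns an infinite rate to every
measure that is not absolutely continuous, requires a hypothesis such as~\ref{B}. The main
theorem of that paper does assume~\ref{B}, and Proposition~\ref{prop:upper} supplies the
statement that it needs.

\begin{thebibliography}{99}

\bibitem{DV}
M.~D. Donsker and S.~R.~S. Varadhan.
Asymptotic evaluation of certain Markov process expectations for large time, I and III.
\emph{Comm. Pure Appl. Math.} 28:1--47, 1975, and 29:389--461, 1976.

\bibitem{jain}
N.~C. Jain.
Large deviation lower bounds for additive functionals of Markov processes.
\emph{Ann. Probab.} 18:1071--1098, 1990.

\bibitem{DZ}
A. Dembo and O. Zeitouni.
\emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

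\bibitem{deacosta}
A.~D. de Acosta.
\emph{Large Deviations for Markov Chains}. Cambridge University Press, 2022.

\bibitem{jiangwu}
Y. Jiang and L. Wu.
Large deviations for empirical measures of not necessarily irreducible countable Markov
chains with arbitrary initial measures.
\emph{Acta Math. Sin. (Engl. Ser.)} 21:1377--1390, 2005.

\bibitem{rassoul}
F. Rassoul-Agha and T. Sepp\"al\"ainen.
\emph{A Course on Large Deviations with an Introduction to Gibbs Measures}.
American Mathematical Society, 2015.

\bibitem{daures25}
L. Daures.
Large deviations for possibly reducible Markov chains on discrete state spaces.
arXiv:2507.11166, 2025.

\bibitem{daures26}
L. Daures.
Large deviations for non-irreducible Markov chains on Euclidean spaces.
arXiv:2604.21663, 2026.

\bibitem{DE}
P. Dupuis and R.~S. Ellis.
\emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem{csiszar}
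I. Csisz\'ar.
Sanov property, generalized $I$-projection and a conditional limit theorem.
\emph{Ann. Probab.} 12:768--793, 1984.

\bibitem{wu}
L. Wu.
Uniformly integrable operators and large deviations for Markov processes.
\emph{J. Funct. Anal.} 172:301--376, 2000.

\bibitem{stroock}
D.~W. Stroock.
\emph{An Introduction to the Theory of Large Deviations}. Springer, 1984.

\end{thebibliography}
\end{document}
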